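\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\F{{\mathbb F}}
\def\GL{{\rm GL}}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{Binary delta-matroids, root systems over~$\F_2$,\\ and weight systems for links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The symbol of a finite type invariant of $m$-component links is a weight system, that is,
a solution of the $4$-term relations on orientable ribbon graphs with~$m$ vertices.
Lando and Zhukov~\cite{LZ} carried these relations over to binary delta-matroids.
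By their main theorem, each solution there, called a {\it $4$-invariant}, gives a weight system
and hence a link invariant. The $4$-invariants are the linear functions on a graded Hopf
algebra~$\cF\cB$, or on its even version~$\cF\cB^e$, and~\cite{LZ} computes these algebras in
degrees~$1$ and~$2$. Subsequent papers identified~$\cF\cB$ with the algebra of Lagrangian
subspaces~\cite{KS,Zh} and found particular $4$-invariants~\cite{DJY,DL,DuZ,DZ,Ko}.
Three questions remain. What are all the $4$-invariants? Which weight systems do they give?
When do distinct $4$-invariants give distinct weight systems? For knots, the last question
is a problem of Lando, see~\cite[Sec.~1.3]{KL}.

We answer the three questions for any number of components.
First, we give an explicit basis of $4$-invariants in every degree, in both the general and the even case.
It is indexed by weighted root systems over~$\F_2$ (Theorem~\ref{tbasis}). It follows that
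$\dim\cF\cB^e_n\sim G_n/n!$ and $\dim\cF\cB_n\sim G_{n+1}/n!$, where~$G_n$ is the number of
subspaces of~$\F_2^n$ (Theorem~\ref{tdim}).
Second, the resulting weight systems are exactly the linear combinations of those associated to an explicit
family of Lie algebras (Theorem~\ref{tLie}).
Third, the passage from even $4$-invariants of degree~$n$ to weight systems for $m$-component
links is injective if and only if
$$
m\le3,\qquad\text{or}\qquad n\le m+1,\qquad\text{or}\qquad (n,m)=(6,4).
$$
For each fixed $m\ge4$, the ratio of its rank to the dimension of its source tends to zero
(Theorem~\ref{tspan}). We do not find this rank exactly for general $m\ge4$, and the third result concerns
orientable ribbon graphs only.

The starting point is a Fourier transform, which turns the $4$-term relation into a $2$-term one.
The move in the $2$-term relation is the one introduced by Brown and Humphries~\cite{BH}.
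The list of root systems in Sec.~\ref{sroots} is due to them and to Janssen~\cite{Ja}; see
also~\cite{Se}, the work~\cite{Hu} on generating tuples, and the recent classifications of Pauli Lie
algebras~\cite{ACEB,Cu,GHZ}. We claim no novelty for this list, but include a proof, since we need to
compare arbitrary generating tuples inside a fixed space. The state sums of Sec.~\ref{ssLie} have a
precursor in the colouring formula of Fomichev and Karev~\cite{FK} for an $\mathfrak{sl}_2$ weight system.
The insertion of ears in Sec.~\ref{sribbon} is modelled on the operations of Vogel~\cite{Vo} and on
Lieberum's count~\cite{Li} of the invariants contained in the HOMFLY and Kauffman polynomials.

\section{Fourier transform of the four-term relation}

Invariants take complex values. The spaces carrying bilinear and quadratic forms are finite dimensional
and defined over~$\F_2$.

\subsection{The Vassiliev moves}

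The nondegenerate principal submatrices of a symmetric matrix over~$\F_2$ with index set~$E$ determine
a delta-matroid on~$E$. The twists of such delta-matroids are said to be {\it binary}.
If~$D$ is binary and~$T$ is any feasible set, then the twist $D*T$ is given by a symmetric matrix~\cite{Bo}.
This matrix is unique, being determined by its principal minors of orders~$1$ and~$2$.

Let $a,b\in E$ be distinct, and let~$\phi$ run over the subsets of $E\setminus\{a,b\}$.
The first Vassiliev move $D\mapsto D'_{ab}$ toggles the feasibility of $\phi\sqcup\{a,b\}$ whenever~$\phi$
is feasible. The second move $D\mapsto\widetilde D_{ab}$ toggles the feasibility of $\phi\sqcup\{a\}$ whenever
$\phi\sqcup\{b\}$ is feasible~\cite{LZ,MMB}. The space $\cF\cB_n$ is spanned by the isomorphism classes of binary
delta-matroids on~$n$ elements, subject to
$$
D-D'_{ab}-\widetilde D_{ab}+\widetilde D'_{ab}=0.
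$$
Even binary delta-matroids give $\cF\cB^e_n$ in the same way. We write $m-1$ for the smallest size of a feasible set.
For a connected ribbon graph,~$m$ is the number of vertices.

\subsection{Triples}

A {\it triple\/} $(U,v,\beta)$ consists of a space~$U$, a tuple $v=(v_e)_{e\in E}$ spanning~$U$, and a symmetric
bilinear form~$\beta$ on~$U^*$. We view~$\beta$ as a tensor in $U\otimes U$, and put
$u\wedge w=u\otimes w+w\otimes u$. Call $F\subset E$ feasible if the matrix
$$
B_F=\begin{pmatrix}\beta&v_{E\setminus F}\\ v_{E\setminus F}^{\,t}&0\end{pmatrix}
$$
is nondegenerate. Here $v_{E\setminus F}$ has the columns~$v_e$, $e\notin F$. The next statement is a form of
the Lagrangian description in~\cite{KS,Zh}.

\begin{proposition}
This rule is a bijection between isomorphism classes of triples and of binary delta-matroids.
We have $\dim U=n-m+1$, and the delta-matroid is even iff~$\beta$ is alternating.
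The first move adds $v_a\wedge v_b$ to~$\beta$, and the second one replaces~$v_b$ by $v_a+v_b$.
For a connected ribbon graph~$\Gamma$, we have $U=H^1(\Gamma;\F_2)$, the~$v_e$ are the classes of the edges,
and~$\beta$ is the intersection form.
\end{proposition}

{\bf Proof.} The matrix~$B_F$ is nondegenerate iff the vectors $v_e$, $e\notin F$, are independent and~$\beta$ is
nondegenerate on their annihilator. For a ribbon graph this says that the spanning subgraph~$F$ is connected and has
connected boundary. In general, it shows that the smallest feasible sets~$T$ are the complements of the bases among the~$v_e$.
In such a basis, $\det B_F$ is the principal minor with index set $F\Delta T$ of
$\left(\begin{smallmatrix}\beta&v_T\\ v_T^t&0\end{smallmatrix}\right)$.
Conversely, if~$T$ is a smallest feasible set of a binary delta-matroid~$D$, then no nonempty subset of~$T$ is
feasible in $D*T$. So the matrix of $D*T$ has this shape and determines the triple. Its diagonal vanishes iff~$D$ is even.

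Replacing~$v_b$ by $v_a+v_b$ affects $\det B_F$ only if $a\in F$ and $b\notin F$. It then adds
$\det B_{F\Delta\{a,b\}}$, since the cross terms cancel by symmetry.
Adding $v_a\wedge v_b$ to~$\beta$ affects $\det B_F$ only if $a,b\in F$. The new determinant is then that of
$B_{F\setminus\{a,b\}}$ with the entries $(a,b)$ and $(b,a)$ changed to~$1$. In its expansion the terms containing
just one of these entries cancel in pairs, leaving $\det B_F+\det B_{F\setminus\{a,b\}}$. \qed

Both moves preserve~$m$. We denote the corresponding summands of $\cF\cB^e_n$ by $\cF\cB^e_{n,m}$.

\subsection{Configurations}

Quadratic forms~$q$ on~$U$ are dual to symmetric tensors under the pairing $\langle q,u\otimes u\rangle=q(u)$.
If~$\omega$ is the polarization of~$q$, then $\langle q,u\wedge w\rangle=\omega(u,w)$.
In particular, alternating forms~$\omega$ on~$U$ are dual to alternating~$\beta$.
In the even case,~$q$ will always stand for~$\omega$.

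\begin{definition}
A {\it configuration\/} is a collection $(U,v,q)$ with~$v$ spanning~$U$. Its {\it graph\/} has the vertex set~$E$, with
$a,b$ adjacent if $\omega(v_a,v_b)=1$. A {\it move\/} replaces~$v_b$ by $v_a+v_b$ for adjacent $a,b$.
{\it Classes\/} of configurations are taken with respect to moves and isomorphisms, including permutations of~$E$.
\end{definition}

\begin{proposition}\label{pFourier}
The functions
$$
F_\cO(U,v,\beta)=\sum_{q:\ (U,v,q)\in\cO}(-1)^{\langle q,\beta\rangle},
$$
where~$\cO$ runs over the classes of configurations with~$n$ elements, form a basis of the $4$-invariants of degree~$n$,
in both the general and the even case.
\end{proposition}

{\bf Proof.} Any invariant is uniquely written as
$f(U,v,\beta)=\sum_q\hat f(U,v,q)(-1)^{\langle q,\beta\rangle}$, and~$\hat f$ is invariant under isomorphisms.
Let~$\tilde v$ be~$v$ with $v_b$ replaced by $v_a+v_b$. The value of~$f$ on the $4$-term combination is
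$$
\sum_q\bigl(1-(-1)^{\omega(v_a,v_b)}\bigr)\bigl(\hat f(U,v,q)-\hat f(U,\tilde v,q)\bigr)(-1)^{\langle q,\beta\rangle}.
$$
It vanishes for all~$\beta$ iff $\hat f(U,v,q)=\hat f(U,\tilde v,q)$ whenever $\omega(v_a,v_b)=1$. \qed

\section{Root systems over the field of two elements}\label{sroots}

\subsection{Connected root systems}

\begin{definition}
Let~$\omega$ be an alternating form on~$U$. Vectors $u,w$ are {\it adjacent\/} if $\omega(u,w)=1$.
A {\it root system\/} is a subset $\Delta\subset U$ that contains the sum of any two of its adjacent elements.
A tuple {\it generates\/} the smallest root system containing it.
\end{definition}

Moves do not change the generated system. Connectedness always refers to adjacency. A system with more than one root
is connected iff the graph of a generating tuple is. The following connected systems will be called {\it basic}.
\begin{itemize}
\item $A(M)$, for $M\ge3$, $M\ne4$. The space consists of the even subsets of an $M$-element set, with
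$\omega(p,p')=|p\cap p'|\bmod2$. The roots are the pairs.
\item $O^\pm(2\rho)$ and $O(2\rho+1)$, for $\rho\ge3$, with $O^+(6)$ omitted. The space has the indicated dimension and
carries a nonsingular quadratic form~$Q$ of the indicated type, with polarization~$\omega$.
The roots are the vectors outside the radical with $Q=1$.
\end{itemize}
For $A(M)$ with~$M$ even and for $O(2\rho+1)$, the radical of~$\omega$ has a single nonzero vector~$z$.
No two roots differ by~$z$. In the other cases the radical is zero.

Let~$\Delta$ be a connected system with more than one root, spanning~$U$. Denote the radical by~$R$, and put
$R_0=\{r\in R\mid\Delta+r=\Delta\}$. Thus~$\Delta$ is the full preimage of a system $\bar\Delta$ in $\bar U=U/R_0$.
Let $d(\Delta)$ be the least length of a generating tuple.

\begin{theorem}\label{troots}
Any two tuples of the same length generating~$\Delta$ are related by moves and permutations.
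Either $\bar\Delta$ is basic and $d(\Delta)=\dim U$, or $\bar\Delta$ is the image of a basic system modulo~$z$
and $d(\Delta)=\dim U+1$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Reduction to trees}\label{sstree}

Following~\cite{BH}, we first turn a connected graph into a tree. We do so by moves not involving a prescribed vertex~$o$.
Use such moves to minimize the degree of~$o$. Suppose two neighbours of~$o$ are joined by a path avoiding~$o$, and let
$w_0,\dots,w_k$ be the vectors along a shortest such path. Adding $w_1,\dots,w_k$ to~$w_0$ in turn is a sequence of moves
that lowers the degree of~$o$, a contradiction. So each component of the complement of~$o$ contains exactly one neighbour of~$o$.
Apply induction to each component, with this neighbour as the prescribed vertex.

If a tree does not contain the Dynkin diagram~$E_6$, then each vertex of degree at least~$3$ has at most one neighbour
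that is not a leaf. Such a tree is a path with extra leaves near its two ends. The tuple is then {\it of line type}:
there is a connected multigraph on $M\ge3$ points with edges~$p_e$ such that
$\omega(v_e,v_f)=|p_e\cap p_f|\bmod2$. Indeed, take a path with its end edges repeated.

\subsection{Tuples of line type}

Suppose that some tuple of line type generates~$\Delta$. Number the points $0,\dots,M-1$.
Moves act on the multigraph by sliding one edge along another. By connectedness, we can slide all edges onto the point~$0$.
A repeated edge $0j$ with $j\ne1$ can then be slid to $1j$ and on to~$01$.
If $M=4$, slide $03$ to~$23$. This pair meets the others in the same parities as~$01$, so we may relabel it~$01$ and take $M=3$.

We have reached, with $M\ne4$, a tuple
\begin{equation}\label{eline}
x_1,\dots,x_{M-1},\ x_1+r_1,\dots,x_1+r_t,
\end{equation}
where~$x_i$ has the pair~$0i$ and $r_j\in R$. Three operations on it are compositions of moves and permutations.
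\begin{itemize}
\item Add~$r_j$ to~$x_i$, $i\ge2$. For this, add $x_1+r_j$ and then~$x_1$.
\item Add~$r_k$ to~$r_j$, $k\ne j$. For this, add $x_2$, $x_1+r_k$, $x_1$, $x_2$ in turn to $x_1+r_j$.
\item Exchange~$x_1$ and $x_1+r_j$.
\end{itemize}
Put $x_0=0$. The first operation shows that~$\Delta$ consists of the vectors $x_i+x_j+r$ with $i\ne j$ and~$r$ in the span
of $r_1,\dots,r_t$. Since $M\ne4$, a pair is determined by the parities of its intersections with all pairs.
So each root has a well defined pair, and the span of the~$r_j$ is~$R_0$. Hence $\bar\Delta$ is $A(M)$ or its image modulo~$z$.

The pairs of any other generating tuple form a connected multigraph on the same points. That tuple can therefore be brought to
the form~(\ref{eline}) too, with $x'_i\in x_i+R_0$ and with $r'_j$ spanning~$R_0$. In particular, $d(\Delta)=M-1+\dim R_0$.
The second operation relates any two spanning tuples of~$R_0$ of equal length. Together with the other two, it lets us shift
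each~$x_i$ by any element of~$R_0$. This proves the theorem in the present case.

\subsection{Tuples containing $E_6$}

In the remaining case, every generating tuple can be moved to one containing vectors $x_1,\dots,x_6$ with graph~$E_6$.
Their span~$U_0$ is nondegenerate, so $U=U_0\oplus P$ with $P=U_0^\perp$.
Choose a quadratic form~$Q$ on~$U$ with polarization~$\omega$ and $Q(x_i)=1$.
Put $t_u(w)=w+\omega(w,u)u$. The transvections~$t_{x_i}$ act on~$U_0$ as the group $W(E_6)=O_6^-(2)$. Its orbits on
nonzero vectors are the two level sets of~$Q$.

Write the other members of the tuple as $v_j=u_j+p_j$. By connectedness, moves make all $u_j$ nonzero.
Give a vector $w=u+p$ the {\it label\/} $(p,Q(w)+1)\in P\oplus\F_2$. Labels add when adjacent vectors are added.
Using the~$x_i$, we can replace~$v_j$ by any vector with the same label and nonzero $U_0$-component.
The space~$U_0$ contains distinct nonzero $u,u'$ with any prescribed values of $Q(u)$, $Q(u')$, $\omega(u,u')$.
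So for $j\ne l$ we can make $v_j,v_l$ adjacent with $u_j\ne u_l$, and then add the label of~$v_l$ to that of~$v_j$.
Consequently, the tuple is determined up to moves and permutations by the~$x_i$, its length, and the span~$\Lambda$ of the labels.

The space~$\Lambda$ projects onto~$P$. After adding a linear function to~$Q$, we may assume that
$\Lambda=P\oplus0$ or $\Lambda=P\oplus\F_2$. All roots have labels in~$\Lambda$ and lie outside~$R$.
Conversely, by the above, $u+p$ is a root if $u\ne0$ and its label is in~$\Lambda$.
If $p\in P\setminus R$ has its label in~$\Lambda$, choose a root~$w$ adjacent to~$p$ with nonzero $U_0$-component.
Then $w+p$ is a root, and hence so is~$p$. Thus
$$
\Delta=\{w\notin R\mid Q(w)=1\}\qquad\text{or}\qquad\Delta=U\setminus R,
$$
respectively. In the first case $\bar\Delta$ is a basic system of type~$O$, and in the second it is $O(2\rho+1)$ modulo~$z$.
Moreover, $\Lambda$ is the set of labels of roots, and $d(\Delta)=6+\dim\Lambda$, as claimed.

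It remains to match two different $E_6$-subtuples $(x_i)$ and $(x'_i)$. Let~$W$ be the group generated by all $t_u$, $u\in\Delta$.
Since $t_{u+w}=t_ut_wt_u$ for adjacent $u,w$, it is generated by the transvections in the members of any generating tuple.
Applying one of these to the whole tuple is a sequence of moves. So it suffices to find an element of~$W$ taking $(x'_i)$ to $(x_i)$.

In $U/R$, the roots are either all nonzero vectors or all vectors with $Q=1$ for a nondegenerate~$Q$.
As $\dim U/R\ge6$, their transvections generate the full symplectic or orthogonal group. By Witt's theorem we may therefore assume that
$x'_i\equiv x_i$ modulo~$R$; see~\cite{Ta} for both facts. Then $x_i'+x_i\in R_0$.
For $y\in\Delta$ and $r\in R_0$, the element $t_yt_{y+r}$ is the map $w\mapsto w+\omega(w,y)r$. Since the roots span~$U$,
these maps belong to~$W$ for all $y\in U$. Taking for~$y$ the vectors of the basis of~$U_0$ dual to $(x_i)$, we remove the
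differences $x_i'+x_i$ one at a time. Theorem~\ref{troots} is proved. \qed

\section{Hopf algebras modulo the four-term relations}

\subsection{A basis of $4$-invariants}

\begin{definition}
A {\it weighted root system\/} consists of a space $(U,q)$, a root system~$\Delta$ spanning it, and an integer
$n_i\ge d(\Delta_i)$ for each connected component~$\Delta_i$ of~$\Delta$. A component with one root, which may be the zero vector,
has $d=1$. The {\it degree\/} is $\sum n_i$. Isomorphisms must preserve $q$, $\Delta$ and the weights.
\end{definition}

A configuration generates a weighted root system, in which~$n_i$ counts the~$e$ with $v_e\in\Delta_i$.
Call a configuration {\it indecomposable\/} if it is nonempty and is not an orthogonal direct sum of two nonempty ones.

\begin{theorem}\label{tbasis}
The classes of configurations correspond bijectively to the isomorphism classes of weighted root systems. Hence the functions
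$$
F_\cR(U,v,\beta)=\sum_{q:\ (U,v,q)\text{ generates }\cR}(-1)^{\langle q,\beta\rangle},
$$
where~$\cR$ runs over the weighted root systems of degree~$n$, form a basis of the space dual to $\cF\cB_n$.
The dimension of the primitive subspace of $\cF\cB_n$ is the number of~$\cR$ generated by indecomposable configurations.
The same holds for $\cF\cB_n^e$, with~$\omega$ in place of~$q$.
\end{theorem}

{\bf Proof.} The members of a tuple lying in~$\Delta_i$ generate~$\Delta_i$. Applying Theorem~\ref{troots} to each component,
we see that the weighted root system determines the class. Every weighted root system occurs, since generators may be repeated.
Now use Proposition~\ref{pFourier}.

A configuration splits uniquely into indecomposable ones: partition~$E$ by the finest common coarsening of the components of
its graph and of the matroid of~$v$. Moves preserve this splitting, so the classes form a free commutative monoid.
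The Hopf algebra is the polynomial algebra on its primitive elements~\cite{LZ}. Comparing generating functions gives the
number of these. \qed

\begin{example}
For $n=2$ there are $1+4+6$ configurations with $\dim U=0,1,2$. Moves identify only two of them, those with $\omega\ne0$ and
$(q(v_1),q(v_2))=(0,0)$, $(0,1)$. This recovers $\dim\cF\cB_2=10$ from~\cite{LZ}.
In the even case, the~$F_\cR$ with $\omega=0$ span the invariants of the matroid of smallest feasible sets.
\end{example}

\subsection{Lie algebras}\label{ssLie}

Let $\cR=(X,\omega_X,\Delta,(n_i))$ be an even weighted root system. Set $t(x)=t_i$ for $x\in\Delta_i$, the~$t_i$ being parameters.
Define
$$
Z(U,v,\beta)=\sum_f(-1)^{\langle f^*\omega_X,\beta\rangle}\prod_{e\in E}t(f(v_e)),
$$
where $f:U\to X$ runs over the linear maps with all $f(v_e)\in\Delta$. Let~$Z_\cR$ be the coefficient of $\prod t_i^{n_i}$ in~$Z$.

Choose a bilinear form~$b$ with $b(x,y)+b(y,x)=\omega_X(x,y)$. Consider the complex algebra with basis~$P_x$, $x\in X$, and product
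$P_xP_y=(-1)^{b(x,y)}P_{x+y}$. The normalized trace $\rm tr$ of its regular representation is the coefficient of~$P_0$.
The~$P_x$ with $x\in\Delta$ span a Lie algebra $\mathfrak g_\Delta$, which is the direct sum of the ideals $\mathfrak g_{\Delta_i}$.
Rescaling the form ${\rm tr}(\xi\eta)$ on each ideal, we obtain the invariant Casimir tensor $\sum_{x\in\Delta} t(x)P_x\otimes P_x^{-1}$.

\begin{theorem}\label{tLie}
The functions~$Z_\cR$ form a basis of the even $4$-invariants. On connected orientable ribbon graphs,~$Z$ is the weight system of
$\mathfrak g_\Delta$ with this Casimir tensor and with the trace $\rm tr$ at every vertex.
Thus the weight systems given by even $4$-invariants are exactly the linear combinations of these Lie algebra weight systems.
\end{theorem}

{\bf Proof.} The Fourier coefficient of~$Z_\cR$ at $(U,v,\omega)$ counts the linear maps $f:U\to X$ that preserve the forms and send
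exactly~$n_i$ of the~$v_e$ into~$\Delta_i$. This number is invariant under moves. So it depends only on the system~$\cR'$ generated by~$v$,
and~$Z_\cR$ is a $4$-invariant. Sorting the maps by the weighted system~$\cR''$ generated by $f(v)$, we write the number as
$$
\sum_{\cR''}S(\cR',\cR'')\,I(\cR'',\cR)/|{\rm Aut}\,\cR''|.
$$
Here~$S$ counts surjections under which the image of~$v$ generates~$\cR''$, and~$I$ counts embeddings under which the weights add up to the~$n_i$.
The matrix~$S$ is triangular with respect to dimension, and~$I$ with respect to the number of roots. Both have nonzero diagonal.
So the~$Z_\cR$ form a basis.

The Lie algebra weight system is a sum over assignments $e\mapsto x_e\in\Delta$. One places $P_{x_e}$ and $P_{x_e}^{-1}$ at the two ends of~$e$,
and multiplies the traces around the vertices by $\prod t(x_e)$. A term is nonzero iff the~$x_e$ sum to zero at each vertex, that is,
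iff $x_e=f(v_e)$ for a linear map~$f$. Contracting an edge that is not a loop changes neither the product of the traces nor $U,\beta$.
With one vertex left, the trace is the product of $(-1)^{\omega_X(x_a,x_b)}$ over the pairs of crossing chords.
This is $(-1)^{\langle f^*\omega_X,\beta\rangle}$. \qed

\subsection{Dimensions}

The Gaussian coefficients satisfy $\binom nk_2\le4\cdot2^{k(n-k)}$, and their sum~$G_n$ has order $2^{n^2/4}$.
By Wild's theorem~\cite{Wi}, the number~$g_n$ of subspaces of~$\F_2^n$ up to permutations of coordinates is
$(1+O(n^22^{-n/2}))G_n/n!$.

\begin{theorem}\label{tdim}
As $n\to\infty$, we have $\dim\cF\cB^e_n\sim G_n/n!$ and $\dim\cF\cB_n\sim G_{n+1}/n!$.
\end{theorem}

{\bf Proof.} There are~$g_n$ even classes with $\omega=0$. In the general case, a class with $\omega=0$ also includes a linear function~$q$ on~$U$.
Let~$g'_n$ be the number of these classes. Before dividing by permutations, there are $\sum_k2^k\binom nk_2=G_{n+1}-G_n$ such objects,
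with $k=\dim U$. The excess of~$g'_n$ over $(G_{n+1}-G_n)/n!$ is negligible. Indeed, the terms with $k\le3n/4$ contribute at most
$2^{3n/4}(g_n-G_n/n!)$, and the others at most $2^{3n^2/16+O(n)}$. So $g'_n\sim G_{n+1}/n!$.

We must show that the classes with $\omega\ne0$ are negligible. By Sec.~\ref{sstree}, we may assume that the graph is a forest.
Pull~$q$ back to~$\F_2^E$. The class is then given by the forest with the values $q(v_e)$, for which there are $2^{O(n)}$ choices,
and by the kernel~$K$ of $\F_2^E\to U$. This kernel lies in the radical. We distinguish three cases.

(1) The rank of~$\omega$ is at least $3\log_2n$. Then there are at most $2^{n^2/4-\frac32n\log_2n+O(n)}$ classes, which is $o(g_n)$.

(2) Some component of the root system generated by the basis of~$\F_2^E$ has $\dim R_0\ge n^{2/3}$.
Put $R_1=R_0\cap\ker q$ and $d=\dim R_1$; in the even case take $R_1=R_0$. Write $\F_2^E=R_1\oplus Y$, with~$Y$ containing the other components.
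The group $\GL(R_1)$ preserves~$q$ and each component. By Theorem~\ref{tbasis}, the class depends only on the orbit of~$K$.
The orbit is determined by $\dim K$ and the flag $K\cap Y\subset{\rm pr}_YK$, whose dimensions differ by some $j\le d$.
Up to a polynomial factor, the number of such flags is at most~$2$ to the power
$$
\frac{(n-d+j)^2}4-j^2\le\frac{n^2}4-\frac{(d-j)^2}4-j^2\le\frac{n^2}4-\frac{d^2}5.
$$
This again gives $o(g_n)$ classes.

(3) Otherwise the forest has $t=O(n^{2/3}\log n)$ nonisolated vertices. Choose a basis of the radical consisting of the isolated vertices
and at most~$t$ further vectors. In this basis,~$K$ and~$q$ define a configuration with $\omega=0$ on at most $n-2$ elements.
Our class is recovered from this configuration, the positions of the further vectors in it, and the nontrivial part of the forest with its values of~$q$.
The last two items allow $2^{o(n)}$ choices. The total is $2^{-n+o(n)}g_n$ in the even case, and $2^{-n+o(n)}g'_n$ in general. \qed

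\section{The span of embedded graphs}\label{sribbon}

Let $\cL_{n,m}\subset\cF\cB^e_{n,m}$ be the span of the delta-matroids of connected orientable ribbon graphs with~$n$ edges and~$m$ vertices.
Its dual is the space of weight systems provided by the theorem of Lando and Zhukov.
Distinct $4$-invariants give distinct weight systems precisely when $\cL_{n,m}=\cF\cB^e_{n,m}$.

\begin{theorem}\label{tspan}
Let $n\ge m-1\ge0$. We have $\cL_{n,m}=\cF\cB^e_{n,m}$ if and only if $m\le3$, or $n\le m+1$, or $(n,m)=(6,4)$.
For fixed $m\ge4$, the ratio $\dim\cL_{n,m}/\dim\cF\cB^e_{n,m}$ tends to~$0$ as $n\to\infty$.
\end{theorem}

The range of equality is exactly the range in which all binary matroids of rank $m-1$ on~$n$ elements are graphic.

\subsection{Marked configurations}

Let $V=\{1,\dots,m\}$, and let~$K$ be the space of functions $V\to\F_2$ modulo constants. A graph~$H$ on~$E$ is the same as an alternating form
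on~$\F_2^E$. A {\it marked configuration\/} is a graph~$H$ with a linear map~$\kappa$ from~$K$ to the radical of this form.
Moves now change the basis of~$\F_2^E$. A marked class is a multiset of connected ones.
Putting $U=\F_2^E/\kappa(K)$, we identify the classes for $\cF\cB^e_{n,m}$ with the $\GL(K)$-orbits of marked classes with injective~$\kappa$.

A marked class with one element is a linear function on~$K$. Now let~$H$ be connected, with $N\ge2$ vertices.
By Theorem~\ref{troots}, the basis of~$\F_2^E$ generates a system whose $\bar\Delta$ is basic.
Define $\tau\in K^*$ by $\kappa(s)\equiv\tau(s)z$ modulo~$R_0$, with $\tau=0$ if there is no~$z$. Put $S=\ker\kappa$ and $k=\dim K/S$.

\begin{lemma}\label{lmarked}
The class is determined by $N$, $\bar\Delta$, $S$ and~$\tau$. The function~$\tau$ vanishes on~$S$.
We have $\dim\bar U\le N-k$ if $\tau=0$, and $\dim\bar U\le N-k+1$ otherwise.
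\end{lemma}

{\bf Proof.} The space~$R_0$ contains $\kappa(\ker\tau)$, which gives the inequalities. Write $\F_2^E=\bar U\oplus R_0$.
The maps $(u,r)\mapsto(u,f(u)+g(r))$, with $f:\bar U\to R_0$ linear and $g\in\GL(R_0)$, preserve the root system.
Given two markings with the same~$S$ and~$\tau$, use~$g$ to match them on $\ker\tau$, and then~$f$ to match them on~$K$.
Theorem~\ref{troots} matches the two bases. \qed

Let $\alpha(N)$ be the number of basic systems of dimension at most~$N$, and $\alpha^*(N)$ the number of those with nonzero radical.
The numbers of basic systems of dimension $2,3,4,\dots$ are
\begin{equation}\label{ecount}
1,\ 0,\ 1,\ 1,\ 2,\ 2,\ 3,\ 2,\ 3,\ 2,\ 3,\ \dots
\end{equation}
Also, $\alpha^*(N)=\lfloor\frac{N-3}2\rfloor+\lfloor\frac{N-5}2\rfloor$ for $N\ge5$, and $\alpha^*(N)=0$ for $N\le4$.

\subsection{Four or more vertices}

Let $m\ge4$. If $n\le m+1$ or $(n,m)=(6,4)$, then either $\dim U\le2$, or $\dim U=3$ and the~$v_e$ miss a nonzero vector.
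We claim that every such even triple comes from a ribbon graph. For $\dim U=0,1,2,3$, start with a point, a loop, the theta graph, or~$K_4$.
The classes of their edges are all the nonzero vectors of~$U$, except for one in the case of~$K_4$.
Reversing the cyclic order at a trivalent vertex adds $v_a\wedge v_b$ to~$\beta$, where $a,b$ are two of its edges.
These tensors span all alternating forms, so every~$\beta$ is realized. Now contract the edges whose vectors are not needed.
They form a forest, since the other vectors span~$U$. Finally, subdivide edges to repeat vectors, and attach pendant edges to obtain zero vectors.

For all other $(n,m)$ with $m\ge4$, there is a nongraphic binary matroid of rank $m-1$ on~$n$ elements: add loops and coloops to the Fano
matroid or its dual. Consider the function equal to~$1$ if the matroid of smallest feasible sets is nongraphic, and to~$0$ otherwise.
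It is unchanged by the first Vassiliev move, so it is a nonzero $4$-invariant. It vanishes on~$\cL_{n,m}$.

For the limit, let~$a_n$ count all marked classes with~$n$ elements. Then
$\sum a_nt^n=\prod(1-t^N)^{-\pi_N}$, where $\pi_1>0$ and $\pi_N=O(N)$ by Lemma~\ref{lmarked}.
A theorem of Bell~\cite{Be} states that $a_{n-1}/a_n\to1$ for any such product with nonnegative integers~$\pi_N$ of at most polynomial growth and $\pi_1>0$.
So only $a_n-a_{n-1}=o(a_n)$ classes lack a given one-element component. Hence all but $o(a_n)$ classes contain every nonzero function on~$K$
as a one-element component. In such a class~$\kappa$ is injective. Moreover, for every member of the class, the matroid of the coordinates of~$\kappa$,
which is the matroid of smallest feasible sets, contains the Fano plane. The corresponding~$F_\cO$ therefore vanishes on ribbon graphs.
Since a $\GL(K)$-orbit has bounded size, the ratio in the theorem tends to~$0$.

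\subsection{Diagrams and tests}

From now on, $m\le3$. A {\it diagram\/}~$\Gamma$ is a multigraph on~$V$, possibly disconnected, with a linear order of the ends of edges at each vertex.
It defines an orientable ribbon graph with coboundary map $\kappa_\Gamma:K\to\F_2^E$ and intersection form~$\beta_\Gamma$. For a marked class~$\cO$, put
$$
F_\cO(\Gamma)=\sum_{H:\ (H,\kappa_\Gamma)\in\cO}(-1)^{\langle H,\beta_\Gamma\rangle}.
$$
A basic $4$-invariant from Proposition~\ref{pFourier}, evaluated on connected diagrams, is the sum of the~$F_\cO$ over a $\GL(K)$-orbit.
These~$F_\cO$ vanish on disconnected diagrams. So it suffices to prove that {\it all the functions~$F_\cO$ on diagrams are linearly independent}.

Transposing neighbouring ends of~$a$ and~$b$ adds $v_a\wedge v_b$ to~$\beta_\Gamma$. We identify two diagrams if they are related by
such transpositions, with each pair of distinct edges involved an even number of times. Diagrams then span a bialgebra.
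The product concatenates the orders at each vertex, and the coproduct sums over all splittings of the edges into two subdiagrams.
By the definition of~$F_\cO$, the convolution of $F_{\cO_1}$ and $F_{\cO_2}$ is a positive multiple of $F_{\cO_1\sqcup\cO_2}$.

Let~$G$ be a connected graph whose vertices are the edges of~$\Gamma$. Suppose that for each $A\subset E(G)$ some diagram~$\Gamma_A$ is obtained
from~$\Gamma$ by transpositions in which exactly the pairs in~$A$ are involved an odd number of times. We call
$$
p=2^{-|E(G)|}\sum_{A\subset E(G)}(-1)^{|A|}\Gamma_A
$$
a {\it test}. It is primitive: any nontrivial splitting is crossed by an edge of~$G$, and toggling this edge in~$A$ changes neither subdiagram.
For any diagram~$\Gamma'$ we have
\begin{equation}\label{etest}
F_\cO(\Gamma'p)=\sum_{H\supset G:\ (H,\kappa_{\Gamma'\Gamma})\in\cO}(-1)^{\langle H,\beta_{\Gamma'\Gamma}\rangle}.
\end{equation}
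In particular, this is zero if~$G$ has an edge~$ab$ such that $v_a=0$ or $v_a=v_b$ in~$\Gamma'\Gamma$.
The former happens when~$a$ is a bridge, and the latter when $a,b$ are in series.

We write the order at a vertex as a word. A bracket $[a,b]$ denotes two neighbouring ends that stand in this order in~$\Gamma$ and are transposed to
account for the edge~$ab$ of~$G$. To {\it join\/} neighbouring ends $a\,b$ by~$j$ new loops, replace them by
$$
[a,c_1][c_1,c_2]\cdots[c_{j-1},c_j][c_j,b].
$$
This adds the path $ac_1\dots c_jb$ to~$G$. In~$\Gamma$ itself the new loops cross nothing.
The same can be done to a bracket $[a,b]$, using the reversed word in the terms where~$b$ precedes~$a$. Then~$G$ keeps the edge~$ab$ and acquires
the path as well. We call this {\it attaching a $j$-ear}. It can be repeated, since $a,c_1$ again form a bracket in each term.

We use two families of tests. In both,~$\Gamma$ is planar, so $\beta_\Gamma=0$.

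{\it One-vertex tests\/} are obtained from the word $a\,[a,b]\,b$ by attaching ears.

{\it Two-vertex tests}, on vertices $u<w$, start with~$\ell$ parallel edges, ordered $e_1\dots e_\ell$ at~$w$ and $e_\ell\dots e_1$ at~$u$.
For~$\Theta_\ell$, join $e_i$ and $e_{i+1}$ by one loop, at~$w$ for odd~$i$ and at~$u$ for even~$i$.
For~$\Xi_j$, take $\ell=3$, join $e_1,e_2$ by~$j$ loops at~$w$, and join $e_3,e_2$ by one loop at~$u$.
In both cases~$G$ is a path, with $2\ell-1$ and $j+4$ vertices, respectively. We also allow $1$-ears to be attached at~$w$.

The first and last ends in a one-vertex test, and the end of~$e_1$ at~$u$ in a two-vertex test, lie in no bracket and are extreme in their words.
We call them {\it free}.

\subsection{Values on tests}

Let~$\Delta$ be a basic system and $\tau\in K^*$, with $\tau=0$ if~$\Delta$ has no~$z$. A map $f:E\to\Delta$ extends linearly to~$\F_2^E$
and induces a graph~$H_f$ on~$E$. Put
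$$
h_{\Delta,\tau}(\Gamma)=\sum_{f:\ f\kappa_\Gamma=\tau z}(-1)^{\langle H_f,\beta_\Gamma\rangle}.
$$
The number of maps~$f$ with $H_f=H$ and $f\kappa=\tau z$ is invariant under moves of $(H,\kappa)$. So in each degree $h_{\Delta,\tau}$ is a linear
combination of the~$F_\cO$. By~(\ref{etest}), its value on one of our tests is the number of graph homomorphisms $f:G\to\Delta$ with $f\kappa_\Gamma=\tau z$.

The adjacency graphs of the basic systems are strongly regular~\cite{BV}. Adjacent roots have~$\lambda$ common neighbours, distinct nonadjacent
roots have~$\mu$, and the valency is~$2\lambda$. Table~\ref{tab} gives the parameters, with $x=\pm2^\rho$ for $O^\pm(2\rho)$ and $x=2^\rho$ for $O(2\rho+1)$.
Attaching a $j$-ear multiplies the number of homomorphisms by the number~$y_j$ of walks of length $j+1$ between two adjacent roots.
The adjacency matrix satisfies $A^2=(\lambda-\mu)A+(2\lambda-\mu)I+\mu J$, where~$J$ is the matrix of ones. Hence
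\begin{equation}\label{erec}
y_0=1,\quad y_1=\lambda,\quad y_{j+1}=(\lambda-\mu)y_j+(2\lambda-\mu)y_{j-1}+\mu(2\lambda)^j.
\end{equation}

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\Delta$&$\lambda$&$\mu$&$c$&point&$\hat y_2,\dots,\hat y_6$\\
\hline $A(M)$, $M\ge5$&$M-2$&$4$&$-2$&$M=2$&$-1,-2,-3,-4,-5$\\
\hline $O^\pm(2\rho)$&$x(x-2)/8$&$x(x-4)/8$&$x/4$&$x=2$&$2,2,6,10,22$\\
\hline $O(2\rho+1)$&$x^2/4$&$x^2/4$&$x/2$&$x=0$&$1,0,1,0,1$
\end{tabular}
\end{center}
\caption{Parameters of the basic systems, and values of $\hat y_j=y_j/c^j$}\label{tab}
\end{table}

\begin{lemma}\label{lone}
For $N\ge2$ there are $\alpha(N)$ one-vertex tests with~$N$ edges such that no nontrivial linear combination of them is annihilated by all $h_{\Delta,0}$.
\end{lemma}

{\bf Proof.} Give~$y_j$ the weight~$j$. Up to a nonzero factor depending only on~$\Delta$ and~$N$, the values of the tests are the monomials of weight $N-2$
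in the $\hat y_j=y_j/c^j$, with~$c$ as in the table. By~(\ref{erec}), $\hat y_j$ is a triple of polynomials, one for each row.
Each row contains infinitely many systems, so it suffices to find $\alpha(N)$ monomials that are independent as triples of polynomials.

At the three points in the table, $\hat y_1$ vanishes and the other values are as shown. In weights $0,2,3,4,5,6$ take the collections
$$
\{1\},\quad\{\hat y_2\},\quad\{\hat y_3\},\quad\{\hat y_2^2,\hat y_4\},\quad\{\hat y_2\hat y_3,\hat y_5\},\quad\{\hat y_2^3,\hat y_3^2,\hat y_6\}.
$$
Each has independent triples of values; for the last one the determinant is~$72$. In higher weights, multiply the last two collections by powers
of~$\hat y_2$, whose three values are nonzero. The sizes of the collections in weights $0,1,2,\dots$ now form the sequence~(\ref{ecount}).

Multiply each collection of weight at most $N-2$ by a power of~$\hat y_1$ to reach weight $N-2$. This gives $\alpha(N)$ monomials.
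In a linear relation among them, evaluation at the three points kills the coefficients of the monomials not containing~$\hat y_1$.
Divide by~$\hat y_1$, whose components are nonzero polynomials, and repeat. \qed

For $u\ne w$, put $\tau_{uw}(s)=s(u)+s(w)$. As $m\le3$, these are all the nonzero functions on~$K$.

\begin{lemma}\label{ltwo}
There are $\alpha^*(N)$ two-vertex tests on $u,w$ with~$N$ edges such that no nontrivial linear combination of them is annihilated by all $h_{\Delta,\tau_{uw}}$.
\end{lemma}

{\bf Proof.} Take the $\Theta_\ell$ with $7\le2\ell-1\le N$ and the~$\Xi_j$ with~$j$ odd and $j+4\le N$. Attach $1$-ears to each to reach~$N$ edges.
There are $\alpha^*(N)$ such tests. The condition on~$f$ is $f(e_1)+\dots+f(e_\ell)=z$.

For $A(M)$, the vector~$z$ is the whole $M$-element set, so the condition forces $2\ell\ge M$. For $M=2\ell$, the pairs $12,23,34,\dots$ along the path
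give a solution for~$\Theta_\ell$. Thus $A(2\ell)$ does not annihilate~$\Theta_\ell$, but for $\ell\ge4$ it annihilates all smaller~$\Theta$ and all~$\Xi_j$.
By descending induction, no~$\Theta_\ell$ occurs in a relation.

For $O(2\rho+1)$, the vector $f(e_1)+f(e_2)+z$ is a root iff $f(e_1)$ and $f(e_2)$ are distinct and nonadjacent.
There are $(x^2-1)(x^2-4)/2$ such ordered pairs, and $f(e_3)$ is then distinct from $f(e_2)$. Here $A^2=\frac{x^2}4(I+J)$, and the matrices have size $x^2-1$.
So for odd~$j$ there are $(x/2)^{j+1}(x^{j+1}-1)/(x^2-1)$ walks of length $j+1$ between distinct roots.
The value on~$\Xi_j$ with its $N-4-j$ ears is therefore a nonzero constant times
$$
(x^2-4)\,x^{2N-5-j}\,(x^{j+1}-1).
$$
These polynomials vanish to distinct orders at $x=0$, so they are independent. \qed

\subsection{At most three vertices}

We group the connected marked classes into {\it blocks\/} according to $(N,S)$, and assign tests to each block.
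Let~$\sigma_{uw}$ be the diagram consisting of one edge~$uw$. It is primitive.
Moving a free end from~$u$ to an unused vertex~$t$ turns a test into another test~$p$. The product $\sigma_{ut}p$ is then the original test with one edge subdivided.
We call it the {\it completion\/}~$\hat p$ of~$p$. If no end is moved, put $\hat p=p$.

A block with $N=1$ has one class. Its test is a single loop or the appropriate~$\sigma_{uw}$. For $N\ge2$ we take the tests from Lemmas~\ref{lone} and~\ref{ltwo} as follows.
\begin{itemize}
\item For $S=K$, take the $\alpha(N)$ one-vertex tests with~$N$ edges.
\item For $S=\ker\tau_{uw}$, $u<w$, take the $\alpha(N-1)$ one-vertex tests at~$u$ with $N-1$ edges, with the free end of~$a$ moved to~$w$.
Add the $\alpha^*(N)$ two-vertex tests on $u,w$ with~$N$ edges.
\item For $m=3$ and $S=0$, take the $\alpha(N-2)$ one-vertex tests at vertex~$1$ with $N-2$ edges, with the free ends of $a,b$ moved to $2,3$.
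For these, $\hat p=\sigma_{12}\sigma_{13}p$. For each $u<w$, add the $\alpha^*(N-1)$ two-vertex tests on $u,w$ with $N-1$ edges, with the free end moved
from~$u$ to the third vertex.
\end{itemize}
In each case the coboundary map of the test has kernel~$S$, and the completion has~$N$ edges.

\begin{lemma}\label{lblock}
For each block, the matrix $(F_\cO(\hat p))$ is square and invertible.
\end{lemma}

{\bf Proof.} The case $N=1$ is clear. For $N\ge2$, Lemma~\ref{lmarked} shows that there are at most as many classes as tests.
The two halves of a subdivided edge have equal vectors~$v_e$. So the graphs~$H$ in~(\ref{etest}) are connected, and only classes of this block take nonzero
values on its completed tests. It remains to show that no nontrivial combination of the~$\hat p$ is annihilated by all $h_{\Delta,\tau}$.

The function $h_{\Delta,\tau_{uw}}$ vanishes on a diagram in which~$u$ or~$w$ is unused or merely subdivides an edge, since $z\ne0$ and no two roots differ by~$z$.
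Thus it detects only the two-vertex tests on $u,w$, and subdivision at the third vertex does not change its values on them.
By Lemma~\ref{ltwo}, these tests do not occur in the combination. On the completed one-vertex tests, $h_{\Delta,0}$ takes the same values as before the subdivision,
up to a common sign. Lemma~\ref{lone} finishes the proof. \qed

Consider the group-like element
$$
\gamma=\exp(\sigma_{12})\exp(\varepsilon\sigma_{13})\exp(\varepsilon^2\sigma_{23}),
$$
omitting the factors that do not exist for $m<3$. Fix~$n$, and form the square matrix $(F_\cO(\gamma p))$ over all blocks with $N\le n$.
We claim that it is invertible for small $\varepsilon\ne0$.

Let~$p$ belong to the block $(N,S)$. If $F_\cO(\gamma p)\ne0$, then the kernel of~$\cO$ is contained in~$S$. Moreover,~$\cO$ has at least~$N$ elements.
Indeed, if fewer edges are added to~$p$ than in~$\hat p$, then either an edge with a moved end is a bridge, or $a,b$ are in series.
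Hence the matrix is block triangular, the blocks being ordered by $\dim S$ and then by~$N$.

In a diagonal block, the lowest order term in~$\varepsilon$ of the column~$p$ is a power of~$\varepsilon$ times $(F_\cO(\hat p))$.
For $S=K$ and $S=\ker\tau_{uw}$, no other term of~$\gamma$ contributes. For $S=0$, a one-vertex test needs two added edges.
The term $\sigma_{12}^2$ leaves~$b$ a bridge, and $\sigma_{12}\sigma_{13}$ has the next lowest order.
A two-vertex test on $u<w$ needs an edge at the third vertex~$t$, and $\sigma_{ut}$ has lower order than~$\sigma_{wt}$.
The claim now follows from Lemma~\ref{lblock}.

Let $p_1,\dots,p_L$ be all these tests. Since they are primitive, the element
$$
g(t)=\gamma\exp(t_1p_1)\cdots\exp(t_Lp_L)
$$
is group-like. Consider the polynomial map $t\mapsto(F_\cO(g(t)))$, where~$\cO$ runs over the connected marked classes with at most~$n$ elements.
Its Jacobian matrix at $t=0$ is the invertible matrix above, so its image contains an open set.
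Evaluation at a group-like element turns convolution into multiplication. Hence, for an arbitrary marked class with~$n$ elements, $F_\cO(g(t))$ is a positive multiple of
the monomial in these coordinates given by the components of~$\cO$. Distinct classes give distinct monomials.
The functions~$F_\cO$ are therefore linearly independent, and Theorem~\ref{tspan} is proved. \qed

\begin{example}
By Lemma~\ref{lblock}, the number of tests in a block equals the number of its classes. For $m=2$, the group $\GL(K)$ is trivial.
Put $\pi_1'=\pi_1''=1$, and for $N\ge2$ put $\pi_N'=\alpha(N)$ and $\pi''_N=\alpha(N-1)+\alpha^*(N)$.
The dimensions of the spaces of weight systems for two-component links that come from delta-matroids are then given by
$$
\sum_n\dim\cL_{n,2}\,t^n=\prod_N(1-t^N)^{-\pi'_N}\Bigl(\prod_N(1-t^N)^{-\pi''_N}-1\Bigr).
$$
For $n=1,\dots,7$ they are $1,2,5,10,22,45,93$.
\end{example}

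\end{document}
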